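\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\Az}{\mathbf{A}_0}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\tE}{\widetilde{E}}
\newcommand{\tF}{\widetilde{F}}
\newcommand{\pa}[2]{\langle h_{#1},#2\rangle}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}

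\title{Symmetric crystals for symmetrizable Kac--Moody algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Enomoto and Kashiwara attached a module $V_\theta(\lambda)$ to a symmetrizable Kac--Moody algebra, a diagram involution $\theta$ and a $\theta$-invariant dominant weight $\lambda$. They conjectured that it has a crystal basis and a global basis if $\theta$ fixes no vertex. For symmetric Cartan matrices this was proved by Enomoto ($\lambda=0$) and by Varagnolo and Vasserot. We prove the conjecture in full, by a reduction to subdiagrams with two vertices. We also show that the hypothesis on $\theta$ is necessary: on a connected diagram with at least two vertices, the statement fails for every $\lambda$ as soon as $\theta$ has a fixed vertex.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
The negative half $U_v^-(\g)$ of a quantized Kac--Moody algebra has a distinguished basis, called the canonical basis or the lower global basis. Lusztig's construction of it uses perverse sheaves on spaces of quiver representations. It is adapted to symmetric Cartan matrices, and reaches the other ones by a folding procedure which determines the basis up to signs (see \cite{L}). Kashiwara's construction \cite{K} is an algebraic induction, and applies directly to every symmetrizable $\g$.

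\subsection{}
In their study of the affine Hecke algebras of type $B$, Enomoto and Kashiwara \cite{EK1}, \cite{EK2} introduced an algebra $B_\theta(\g)$ depending on a diagram involution $\theta$. They defined simple modules $V_\theta(\lambda)$ over it, which play the role of $U_v^-(\g)$. For symmetrizable $\g$ and $\theta$ without fixed vertices, they conjectured that each $V_\theta(\lambda)$ has a crystal basis and a global basis (Conjecture \ref{conj} below).

They proved this for $\g=\mathfrak{gl}_\infty$ and $\lambda=0$; see \cite{P} for another approach to this case. Enomoto \cite{E} proved it for all symmetric Cartan matrices and $\lambda=0$, using perverse sheaves on quivers with an involution. Varagnolo and Vasserot \cite{VV} extended his construction to all $\lambda$, and established the conjectured connection with Hecke algebras. These results concern symmetric Cartan matrices. As far as we know, the non-symmetric case has remained open, already for the affine types $C_n^{(1)}$ and $D_{n+1}^{(2)}$ with $n\ge3$ odd.

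\subsection{}
We prove the conjecture in the generality in which it was stated.

\begin{thm}[Theorem \ref{main}]\label{intro1}
Let $\g$ be a symmetrizable Kac--Moody algebra, $\theta$ a diagram involution without fixed vertices, and $\lambda$ a $\theta$-invariant dominant integral weight. Then $V_\theta(\lambda)$ has a crystal basis and a global basis. The lower global basis is a basis of the $\Z[v,v^{-1}]$-form of $V_\theta(\lambda)$.
\end{thm}

The definitions still make sense when $\theta$ has fixed vertices, so one may ask whether the remaining hypothesis can be removed. It cannot.

\begin{thm}[Theorems \ref{main} and \ref{fixed}]\label{intro2}
Suppose that the Dynkin diagram is connected and has at least two vertices. Let $\theta$ be any diagram involution and $\lambda$ any $\theta$-invariant dominant integral weight. Then the assertions of Conjecture \ref{conj} hold for $V_\theta(\lambda)$ if and only if $\theta$ has no fixed vertex.
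\end{thm}

We also obtain a decomposition rule for the tensor product of $V_\theta(\lambda)$ with an integrable highest weight module (Corollary \ref{tensorrule}).

The proof of Theorem \ref{intro1} builds the basis degree by degree. Each vertex $i$ proposes basis vectors lying in the image of $F_i$, and the problem is to show that the proposals of two vertices $i$ and $j$ are compatible. This question involves only the operators indexed by $i$ and $j$. If $j\ne\theta(i)$, they satisfy the same relations as on $U_v^-$, and Kashiwara's theorem gives the answer. If $j=\theta(i)$, the Cartan matrix of $\{i,j\}$ is \emph{automatically symmetric}, and Enomoto's theorem is available. The second case needs in addition a property of integral forms, which we derive from tensor products.

Section 2 fixes notation and states the results that we quote. Section 3 contains the induction step, together with results on filtrations and tensor products. The main theorem is proved in Section 4, and fixed vertices are treated in Section 5.

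\begin{rem}
We indicate what is borrowed.
\begin{enumerate}[(i)]
\item Enomoto's theorem is an input, used only for two vertices and $\lambda=0$. In many cases, including all finite and affine types other than $A_1^{(1)}$, our proof needs no perverse sheaves (Remark \ref{alg}). Varagnolo and Vasserot raised the question of an algebraic proof in the introduction of \cite{VV}. We address it only for the existence of the bases, and say nothing about Hecke algebras.
\item For one vertex, Proposition \ref{step} is a version of the lifting argument in \cite[\S7]{K}. Propositions \ref{filt} and \ref{tensor} adapt Lusztig's theory of based modules \cite[Chapters 17, 24, 27]{L}; see also \cite{BW}. Reduction to two vertices is familiar for crystals of integrable modules \cite{KMN}. The maps in Proposition \ref{key} are in the spirit of the realization of tensor products by means of a larger diagram \cite{Li}, \cite{FH}.
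\end{enumerate}
\end{rem}

\section{Preliminaries}

\subsection{Quantum enveloping algebras}
Let $I$ be a finite set. Let $Q=\bigoplus_{i\in I}\Z\alpha_i$ carry a symmetric bilinear form with $d_i:=(\alpha_i,\alpha_i)/2\in\Z_{>0}$ and $(\alpha_i,\alpha_j)\in d_i\Z_{\le0}$ for $i\ne j$. The value of $\lambda\in\Hom(Q,\Q)$ at $\alpha_i$ is written $(\alpha_i,\lambda)=d_i\pa{i}{\lambda}$. Let $P$ (resp.\ $P_+$) be the set of $\lambda$ with all $\pa{i}{\lambda}$ in $\Z$ (resp.\ $\Z_{\ge0}$). The form maps $Q$ to $P$. Finiteness of $I$ is no restriction for Theorem \ref{intro1}, since the objects attached to an infinite $I$ are the unions of those attached to its finite $\theta$-stable subsets.

Put $\K=\Q(v)$, $v_i=v^{d_i}$ and $\A=\Z[v,v^{-1}]$. Let $\Az\subset\K$ be the local ring at $v=0$, with valuation $\ord$. The bar involution of $\K$ is $v\mapsto v^{-1}$.

We use the conventions of \cite{K} for $U_v(\g)$. Its generators $e_i,f_i,t_i^{\pm1}$ satisfy
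\[
t_ie_jt_i^{-1}=v^{(\alpha_i,\alpha_j)}e_j,\quad t_if_jt_i^{-1}=v^{-(\alpha_i,\alpha_j)}f_j,\quad [e_i,f_j]=\delta_{ij}\frac{t_i-t_i^{-1}}{v_i-v_i^{-1}}
\]
and the Serre relations, and $\Delta(f_i)=f_i\otimes1+t_i\otimes f_i$. Divided powers $f_i^{(r)}$ are formed with the parameter $v_i$. For $J\subset I$, let $\g_J$ be the Kac--Moody algebra of the subdiagram $J$. Let $U_J^-$ be the $\K$-algebra generated by the $f_j$, and $U_{J,\A}^-$ the $\A$-algebra generated by the $f_j^{(r)}$, for $j\in J$. They are graded by $\deg f_j=1$. We omit $J$ when $J=I$.

The algebra $U^-$ has operators $e_i'$ with $e'_i1=0$ and $e_i'f_j=v^{-(\alpha_i,\alpha_j)}f_je_i'+\delta_{ij}$. It has a symmetric bilinear form with $(1,1)=1$ for which $e_i'$ is adjoint to $f_i$.

For $\mu\in P_+$, let $V(\mu)=U^-/\sum_iU^-f_i^{\pa{i}{\mu}+1}$ be the integrable highest weight module, with generator $\eta_\mu$. Put $V(\mu)_\A=U^-_\A\eta_\mu$ and $e_i^\dagger=(v_i^{-1}-v_i)t_ie_i$. Then
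\begin{equation}\label{dagger}
e_i^\dagger f_j=v^{-(\alpha_i,\alpha_j)}f_je_i^\dagger+\delta_{ij}(1-t_i^2).
\end{equation}
We give $V(\mu)$ the symmetric form with $(\eta_\mu,\eta_\mu)=1$ for which $e_i^\dagger$ is adjoint to $f_i$. On the weight space $\mu-\sum n_i\alpha_i$, it is the form of \cite{K} multiplied by $\prod_i(1-v_i^2)^{n_i}$.

\subsection{Symmetric crystals}
Let $\theta$ be a permutation of $I$ with $\theta^2=\mathrm{id}$ and $(\alpha_{\theta(i)},\alpha_{\theta(j)})=(\alpha_i,\alpha_j)$. The following material is from \cite[\S2.3]{EK2}.

\begin{dfn}
The $\K$-algebra $B_\theta(\g)$ has generators $E_i$, $F_i$ and commuting invertible generators $T_i=T_{\theta(i)}$, for $i\in I$. The relations are the Serre relations for the $E_i$ and for the $F_i$, together with
\begin{gather}
T_iE_jT_i^{-1}=v^{(\alpha_i+\alpha_{\theta(i)},\alpha_j)}E_j,\qquad T_iF_jT_i^{-1}=v^{-(\alpha_i+\alpha_{\theta(i)},\alpha_j)}F_j,\notag\\
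E_iF_j=v^{-(\alpha_i,\alpha_j)}F_jE_i+\delta_{ij}+\delta_{\theta(i),j}T_i.\label{EF}
\end{gather}
\end{dfn}

We let $U^-$ act on $B_\theta(\g)$-modules through $f_i\mapsto F_i$. For each $\theta$-invariant $\lambda\in P_+$ there is a unique simple module $V_\theta(\lambda)$ generated by a vector $\phi_\lambda$ with $E_i\phi_\lambda=0$ and $T_i\phi_\lambda=v^{(\alpha_i,\lambda)}\phi_\lambda$. It has a non-degenerate symmetric form with $(\phi_\lambda,\phi_\lambda)=1$ for which $E_i$ is adjoint to $F_i$. It also has a bar involution, which is semilinear, fixes $\phi_\lambda$ and commutes with the $F_i$. Put $V_\theta(\lambda)_\A=U^-_\A\phi_\lambda$.

\emph{Until Section 5 we assume that $\theta$ has no fixed vertex.} Then $E_iF_i=v_i^{-2}F_iE_i+1$. So in a module on which $E_i$ is locally nilpotent, every vector has a unique expression $x=\sum_{r\ge0}F_i^{(r)}x_r$ with $E_ix_r=0$. One sets
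\begin{equation}\label{kop}
\tE_ix=\sum_{r\ge1}F_i^{(r-1)}x_r,\qquad \tF_ix=\sum_{r\ge0}F_i^{(r+1)}x_r.
\end{equation}
Let $L_\theta(\lambda)$ be the $\Az$-span of the vectors $\tF_{i_1}\cdots\tF_{i_n}\phi_\lambda$, and $B_\theta(\lambda)$ the set of their classes modulo $vL_\theta(\lambda)$.

\begin{conj}[Enomoto--Kashiwara]\label{conj}\
\begin{enumerate}[\rm(1)]
\item $L_\theta(\lambda)$ is stable under all $\tE_i$ and $\tF_i$.
\item $B_\theta(\lambda)$ is a basis of $L_\theta(\lambda)/vL_\theta(\lambda)$.
\item $\tF_iB_\theta(\lambda)\subset B_\theta(\lambda)$ and $\tE_iB_\theta(\lambda)\subset B_\theta(\lambda)\sqcup\{0\}$. For $b,b'\in B_\theta(\lambda)$, one has $b'=\tF_ib$ if and only if $b=\tE_ib'$.
\item The natural map
\[
L_\theta(\lambda)\cap\overline{L_\theta(\lambda)}\cap\Q V_\theta(\lambda)_\A\longrightarrow L_\theta(\lambda)/vL_\theta(\lambda)
\]
is bijective.
\end{enumerate}
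\end{conj}

The inverse image of $B_\theta(\lambda)$ under the map in (4) is the \emph{lower global basis}.

\subsection{Polarized modules and canonical bases}
Let $M=\bigoplus_{n\ge0}M_n$ be a graded $B_\theta(\g)$-module, with $E_i,F_i,T_i$ of degrees $-1,1,0$. A \emph{weight vector} of weight $\nu=\theta(\nu)\in P$ is a homogeneous vector $x$ with $T_ix=v^{(\alpha_i,\nu)}x$ for all $i$.

\begin{dfn}
We call $M$ \emph{polarized} if $\dim M_n<\infty$ for all $n$ and $M$ is equipped with the following data:
\begin{enumerate}[\rm(a)]
\item a non-degenerate symmetric form for which the $M_n$ are mutually orthogonal, $E_i$ is adjoint to $F_i$, and $T_i$ is self-adjoint;
\item a $U_\A^-$-submodule $M_\A$ which spans $M$, is spanned over $\A$ by weight vectors, and satisfies $(M_\A,M_\A)\subset\Z((v))$;
\item a semilinear bar involution commuting with the $F_i$.
\end{enumerate}
We write $M_{\A,n}=M_\A\cap M_n$.
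\end{dfn}

The module $V_\theta(\lambda)$ is polarized. Indeed, inner products of monomials $F_{i_1}\cdots F_{i_n}\phi_\lambda$ lie in $\A$, and quantum integers are invertible in $\Z((v))$.

A set $X$ of vectors is \emph{almost orthonormal} if $(b,b')\in\delta_{bb'}+v\Az$ for all $b,b'\in X$.

\begin{lem}\label{ao}
Let $X$ be almost orthonormal.
\begin{enumerate}[\rm(i)]
\item If $x=\sum_{b\in X}c_bb$ with the $c_b$ not all zero, then $(x,x)$ has order $2\min_b\ord c_b$ and a positive lowest coefficient. Hence $X$ is linearly independent, the form on $\K X$ is anisotropic, and $\Az X=\{x\in\K X\mid(x,x)\in\Az\}$.
\item If $Y\subset X$ and $b\in X\setminus Y$, the projection of $b$ to $(\K Y)^\perp$ is congruent to $b$ modulo $v\Az X$.
\item If the elements of $X$ are bar-invariant, then the only bar-invariant element of $\A X\cap v\Az X$ is $0$.
\end{enumerate}
\end{lem}

\begin{proof}
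In (i), the lowest coefficient is a non-zero sum of squares. For (ii), the Gram matrix of $Y$ is invertible over $\Az$, and $(b,Y)\subset v\Az$. For (iii), a bar-invariant element of $v\Z[v]$ vanishes.
\end{proof}

\begin{dfn}
Let $M$ be polarized and $0\le l\le\infty$. A set $\B=\bigsqcup_{n\le l}\B_n$, with $\Az$-span $L$, is a \emph{canonical basis up to degree $l$} if
\begin{enumerate}[\rm(C1)]
\item $\B_n$ is an $\A$-basis of $M_{\A,n}$ consisting of bar-invariant weight vectors;
\item $\B$ is almost orthonormal;
\item $\tF_i\B_n\subset\B_{n+1}+vL$ for $i\in I$ and $n<l$.
\end{enumerate}
For $l=\infty$ we speak of a \emph{canonical basis}. It is \emph{connected} if $\B_0$ has one element and every other element of $\B$ is congruent modulo $vL$ to some $\tF_ib$ with $b\in\B$.
\end{dfn}

We use the same words for $U^-$, with $E_i=e_i'$, $F_i=f_i$ and the grading by $Q$ in place of the weights. The two existence theorems that we quote then read as follows.

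\begin{thm}[Kashiwara \cite{K}]\label{kas}
The lower global basis of $U^-$ is a connected canonical basis. The lower global basis of $V(\mu)$ is an almost orthonormal $\A$-basis of $V(\mu)_\A$. It consists of bar-invariant weight vectors, and it lifts the crystal basis $(L(\mu),B(\mu))$.
\end{thm}

\begin{thm}[Enomoto \cite{E}]\label{eno}
If $d_i=1$ for all $i$, then $V_\theta(0)$ has a connected canonical basis.
\end{thm}

Here (C1), (C3) and connectedness are contained in Theorems 5.10 and 5.12 and Corollary 5.13 of the arXiv version of \cite{E}. Condition (C2) follows from the existence of the crystal basis, by a lemma in \cite[\S2.3]{EK2}.

\subsection{Subdiagrams}
Let $J\subset I$ satisfy either $J=\theta(J)$ or $J\cap\theta(J)=\emptyset$. Every subset with at most two elements is of this kind. For a $\theta$-invariant $\nu\in P$, we define a model module $V^J(\nu)$ with generator $\phi$.
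\begin{itemize}
\item If $J\cap\theta(J)=\emptyset$, put $V^J(\nu)=U_J^-$, with $\phi=1$ and $E_j=e_j'$.
\item If $J=\theta(J)$ and $\nu|_J$ is dominant, let $V^J(\nu)$ be the $B_\theta(\g_J)$-module $V_\theta(\nu|_J)$.
\item If $J=\theta(J)$ and $\nu|_J$ is not dominant, put $V^J(\nu)=0$.
\end{itemize}

Let $M$ be polarized, and let $h,h'\in M$ be weight vectors killed by all $E_j$, $j\in J$. Suppose that $h$ has weight $\nu$ and $V^J(\nu)\ne0$. Then
\begin{equation}\label{factor}
(uh,u'h')=(u\phi,u'\phi)\,(h,h')\qquad(u,u'\in U_J^-).
\end{equation}
To see this, move $u'$ to the left as a polynomial in the $E_j$ and apply \eqref{EF}. The computation is the same for $h$ as for $\phi$, and only its constant term pairs non-trivially with $h'$.

Let $\mathcal I_\nu$ be the annihilator of $\phi\in V^J(\nu)$ in $U^-_{J,\A}$. For fixed $J$, put
\[
M_\A^{<n}=\sum_{k<n}U^-_{J,\A}M_{\A,k},\qquad
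S_n^J=M_\A^{<n}\cap M_n=\sum_{j\in J,\ r\ge1}F_j^{(r)}M_{\A,n-r}.
\]

\begin{dfn}
We say that $M$ has \emph{property $(W_J)$} if $\mathcal I_\nu x\subset M_\A^{<n}$ for every $n$, every $\nu$ and every $x\in M_{\A,n}$ of weight $\nu$.
\end{dfn}

This is a form of the existence of a Weyl filtration. It holds trivially if $J\cap\theta(J)=\emptyset$, because then $\mathcal I_\nu=0$.

\section{Modules with Canonical Bases}

\subsection{The induction step}

\begin{prop}\label{step}
Let $M$ be polarized, let $l\ge1$, and let $\B$ be a canonical basis up to degree $l-1$. Let $J\subset I$ have one or two elements. If $J=\{i,\theta(i)\}$, assume that $M$ has property $(W_J)$ and that every non-zero $V^J(\nu)$ has a connected canonical basis.

Then $S_l^J$ has an almost orthonormal $\A$-basis $\B_l^J$ consisting of bar-invariant weight vectors. The set $\bigcup_{j\in J}\tF_j\B_{l-1}$ lies in $\Az\B_l^J$, and it has the same image as $\B_l^J$ modulo $v\Az\B_l^J$.
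\end{prop}

\begin{proof}
Let $\B^J(\nu)$ be a connected canonical basis of $V^J(\nu)$. If $J\cap\theta(J)=\emptyset$, we take the one in Theorem \ref{kas}. For $c\in\B^J(\nu)$, choose a bar-invariant $u_c\in U^-_{J,\A}$ of degree $\deg c$ with $u_c\phi=c$. This is possible. Any lift can be written as $u_1+vu_2$ with $u_1,u_2\in U^-_{J,\A}$ bar-invariant, since $\A=\Z[v+v^{-1}]\oplus v\Z[v+v^{-1}]$, and $\bar c=c$ then forces $u_2\phi=0$. For both kinds of $J$, the element $u_c$ maps weight vectors to weight vectors.

We argue by induction on $l$. Thus $\B_n^J$ has been constructed by the procedure below for $n<l$, with $\B_0^J=\emptyset$. Put $L=\Az\B$. By Lemma \ref{ao}(i) we have $\B^J_n\subset L$. So each $g\in\B_n^J$ is congruent modulo $vL$ to some $\tF_jb$, and hence to some $b'\in\B_n$ by (C3). Lemma \ref{ao}(iii) gives $g=b'$. Therefore $\B_n^J\subset\B_n$. With $\HH_n=\B_n\setminus\B_n^J$ we obtain
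\begin{equation}\label{split}
M_{\A,n}=S_n^J\oplus\A\HH_n\qquad(n<l).
\end{equation}

Let $b\in\HH_n$ have weight $\nu_b$. Then $V^J(\nu_b)\ne0$, for otherwise $(W_J)$ would give $b\in S_n^J$. Let $h_b$ be the projection of $b$ to the orthogonal complement of $\K S_n^J=\sum_{j\in J}F_jM_{n-1}$. It has weight $\nu_b$, it is killed by the $E_j$ with $j\in J$, and $h_b\equiv b$ modulo $vL$.

Consider the pairs $\xi=(b,c)$ with $b\in\HH_n$, $n<l$, and $c\in\B^J(\nu_b)$ of degree $l-n$. Call $n$ the \emph{level} of $\xi$, and put
\[
y_\xi=u_cb,\qquad z_\xi=u_ch_b,\qquad Z=\sum_\xi\Az z_\xi.
\]

\emph{Step 1: for $n\le l$, the $y_\xi$ of level $<n$ span $M_\A^{<n}\cap M_l$ over $\A$.}
This is clear for $n=0$. For $n<l$, \eqref{split} gives
\[
M_\A^{<n+1}=M_\A^{<n}+\sum_{b\in\HH_n}U^-_{J,\A}b.
\]
Now $U^-_{J,\A}=\mathcal I_{\nu_b}+\sum_c\A u_c$, and $\mathcal I_{\nu_b}b\subset M_\A^{<n}$ by $(W_J)$. The assertion follows by induction on $n$.

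\emph{Step 2: the $y_\xi$ are linearly independent.}
By \eqref{factor}, the $z_\xi$ are almost orthonormal, and those of different levels are orthogonal. If $\xi$ has level $n$, then $y_\xi-z_\xi=u_c(b-h_b)\in\K M_\A^{<n}$. By Step 1 and induction on $n$, the $y_\xi$ and the $z_\xi$ of level $<n$ span the same $\K$-space. Since the $z_\xi$ are independent, so are the $y_\xi$.

\emph{Step 3: construction of $\B_l^J$.}
By induction on the level, we construct bar-invariant weight vectors
\begin{equation}\label{gxi}
g_\xi=y_\xi-\sum_{\xi'}p_{\xi'}g_{\xi'}\in z_\xi+vZ,\qquad p_{\xi'}=\overline{p_{\xi'}}\in\A,
\end{equation}
where $\xi'$ runs over the pairs of smaller level than $\xi$. By Step 2 we can write $y_\xi-z_\xi=\sum a_{\xi'}g_{\xi'}$ with $a_{\xi'}\in\K$. Only those $g_{\xi'}$ occur which have the same weight as $y_\xi$. Since $z_\xi$ is orthogonal to the $g_{\xi'}$, we have
\[
(y_\xi,g_{\xi''})=\sum_{\xi'}a_{\xi'}(g_{\xi'},g_{\xi''})
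\]
for each $\xi''$ of smaller level. The left side lies in $\Z((v))$, and the Gram matrix of the $g_{\xi'}$ is invertible over $\Z[[v]]$. Hence $a_{\xi'}\in\Z((v))$. So there is a unique bar-invariant $p_{\xi'}\in\A$ with $a_{\xi'}-p_{\xi'}\in v\Az$, and this gives \eqref{gxi}.

The set $\B_l^J=\{g_\xi\}$ is an almost orthonormal $\A$-basis of $S_l^J$, and $\Az\B_l^J=Z$.

\emph{Step 4: the operators $\tF_j$.}
The form is anisotropic on $M_k$ for $k<l$, and also on $\K S_l^J$. Hence, by \eqref{factor}, for $b\in\HH_n$ the map $\psi_b\colon u\phi\mapsto uh_b$ is well defined on $V^J(\nu_b)$ in degrees $\le l-n$. In this range it commutes with $E_j$ and $F_j$ for $j\in J$, and therefore with $\tF_j$.

Consider the vectors $\psi_b(c)$ of degree $l-1$, where $b\in\HH_n$, $n\le l-1$ and $c\in\B^J(\nu_b)$. By \eqref{gxi} in degree $l-1$ and by $h_b\equiv b$, they are congruent modulo $vL$ to the elements of $\B_{l-1}$, bijectively. So they form an $\Az$-basis of $L\cap M_{l-1}$. Moreover,
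\[
\tF_j\psi_b(c)=\psi_b(\tF_jc)\in z_{(b,c')}+vZ,
\]
where $c'\in\B^J(\nu_b)$ is the element congruent to $\tF_jc$. Every pair $(b,c')$ arises in this way, because $\B^J(\nu_b)$ is connected. This proves the last assertion.
\end{proof}

For $J=\{i\}$ we have $u_c=f_i^{(r)}$. Writing $b^{[r]}$ for the corresponding $g_\xi$, and $b^{[0]}=b$, we get the following.

\begin{cor}\label{string}
Let $\B$ be a canonical basis of $M$, let $L=\Az\B$, and fix $i\in I$. There are a subset $\HH^i\subset\B$ and a bijection $\HH^i\times\Z_{\ge0}\to\B$, $(b,r)\mapsto b^{[r]}$, with
\begin{gather}
b^{[r]}\equiv F_i^{(r)}h_b\pmod{vL},\qquad E_ih_b=0,\notag\\
F_i^{(r)}b=b^{[r]}+\sum_{b'\in\HH^i,\ s>r}p_{b',s}\,b'^{[s]},\qquad p_{b',s}=\overline{p_{b',s}}\in\A.\label{tri}
\end{gather}
In particular, $\tE_i$ and $\tF_i$ preserve $L$. On $L/vL$ they send $b^{[r]}$ to $b^{[r-1]}$ and $b^{[r+1]}$ respectively, where $b^{[-1]}=0$.
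\end{cor}

We put $\varepsilon_i(b^{[r]})=r$. By \eqref{tri}, the space $F_i^rM$ is spanned by the $b\in\B$ with $\varepsilon_i(b)\ge r$.

\subsection{Filtrations}

\begin{prop}\label{filt}
Let $N$ be a polarized module with a canonical basis $\B$. Let $\HH$ be the set of $b\in\B$ with $\varepsilon_i(b)=0$ for all $i$.
\begin{enumerate}[\rm(i)]
\item The weight $\nu_b$ of each $b\in\HH$ is dominant, and $N\cong\bigoplus_{b\in\HH}V_\theta(\nu_b)$.
\item $N$ has property $(W_I)$.
\item Suppose $\B_0=\{b\}$ and $(b,b)=1$. Then $\B\cap U^-b$ is a connected canonical basis of $U^-b\cong V_\theta(\nu_b)$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $L=\Az\B$. The space $\sum_iF_iN$ is spanned by $\B\setminus\HH$. Its orthogonal complement $H=\bigcap_i\Ker E_i$ therefore has a basis of weight vectors $h_b\equiv b$ modulo $vL$, for $b\in\HH$. Since the form is anisotropic, $N=H\oplus\sum_iF_iN$, and so $N=U^-H$.

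For $0\ne h\in H$ of weight $\nu$, the relation \eqref{EF} gives
\[
(F_ih-F_{\theta(i)}h,\,F_ih-F_{\theta(i)}h)=2(1-v^{(\alpha_i,\nu)})(h,h).
\]
Lemma \ref{ao}(i) forces $(\alpha_i,\nu)\ge0$. By \eqref{factor} and anisotropy, $U^-h\cong V_\theta(\nu)$, and orthogonal weight vectors of $H$ generate orthogonal submodules. This proves (i).

Fix $n$. Let $N'$ (resp.\ $N''$) be the submodule generated by the part of $H$ of degree $<n$ (resp.\ $\ge n$). Then $N=N'\oplus N''$ is an orthogonal decomposition, and $N'=\K N_\A^{<n}$, where we take $J=I$. Let $X'$ (resp.\ $X''$) be the set of elements of $\B$ congruent modulo $vL$ to a vector of $N'$ (resp.\ $N''$). Every element of $\B$ is congruent to some $\tF_{i_1}\cdots\tF_{i_k}h_b$. Hence $\B=X'\sqcup X''$, and both parts are stable under the $\tF_i$ modulo $v$. By orthogonality,
\begin{equation}\label{obs}
\text{the coefficients on $X''$ of any $x\in N'\cap L$ lie in $v\Az$.}
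\end{equation}

We claim that $X'\subset N_\A^{<n}$, and use induction on the degree. An element of $X'\cap\HH$ has degree $<n$, so it lies in $N_\A^{<n}$. For the other elements, fix $i$ and treat the $b^{[r]}\in X'$ of a given degree with $r>0$, by descending induction on $r$. We have $b\in X'$, so $F_i^{(r)}b\in N_\A^{<n}$. Subtract from \eqref{tri} the terms with $b'^{[s]}\in X'$, which lie in $N_\A^{<n}$ by the descending induction. We obtain
\[
x=b^{[r]}+\sum_{b''\in X''}p_{b''}b''\in N_\A^{<n}
\]
with bar-invariant $p_{b''}\in\A$. If some $p_{b''}$ is non-zero, then $e=\min\ord p_{b''}\le0$, and $v^{-e}x$ contradicts \eqref{obs}. Thus $x=b^{[r]}$, and the claim follows.

By \eqref{obs} again, $N'\cap\K X''=0$. Hence $N'=\K X'$ and
\begin{equation}\label{sat}
N'\cap N_\A=\A X'=N_\A^{<n}.
\end{equation}

Now let $x\in N_{\A,n}$ have weight $\nu$, and write $x=h+x'$ with $h\in H$ and $x'\in N'$. If $\nu$ is not dominant, then $h=0$. So $\mathcal I_\nu h=0$ in all cases, and $\mathcal I_\nu x\subset N'\cap N_\A=N_\A^{<n}$. This proves (ii).

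For (iii), take $n=1$. Then $N'=U^-b$ is identified with $V_\theta(\nu_b)$ compatibly with the forms and the bar involutions. By \eqref{sat}, $X'$ is an $\A$-basis of $U_\A^-b$. It satisfies (C2) and (C3), and it is connected because $X'\cap\HH=\{b\}$.
\end{proof}

\subsection{Tensor products}
Let $\mu\in P_+$ and let $M$ be polarized. On $N=V(\mu)\otimes M$ define
\[
F_i=f_i\otimes1+t_i\otimes F_i,\qquad E_i=e_i^\dagger\otimes1+t_i\otimes E_i,\qquad T_i=t_it_{\theta(i)}\otimes T_i.
\]
Give $N$ the total grading and the product form, and put $N_\A=V(\mu)_\A\otimes_\A M_\A$.

\begin{prop}\label{tensor}
Suppose that $M$ has a canonical basis $\B$. Then $N$ is a polarized $B_\theta(\g)$-module with a canonical basis lifting $B(\mu)\otimes\B$. Modulo $v$,
\begin{equation}\label{rule}
\tF_i(b_1\otimes b_2)=\begin{cases}\tilde f_ib_1\otimes b_2&\text{if }\varphi_i(b_1)>\varepsilon_i(b_2),\\ b_1\otimes\tF_ib_2&\text{otherwise,}\end{cases}
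\end{equation}
where $\varphi_i(b_1)=\max\{r\mid\tilde f_i^rb_1\ne0\}$. Moreover,
\begin{equation}\label{gen}
N_\A=U^-_\A(\eta_\mu\otimes M_\A).
\end{equation}
\end{prop}

\begin{proof}
In $E_iF_j-v^{-(\alpha_i,\alpha_j)}F_jE_i$ the mixed terms cancel. By \eqref{dagger} and \eqref{EF}, what remains is
\[
\delta_{ij}(1-t_i^2)\otimes1+t_it_j\otimes(\delta_{ij}+\delta_{\theta(i),j}T_i)=\delta_{ij}+\delta_{\theta(i),j}\,t_it_{\theta(i)}\otimes T_i.
\]
The relations for the $T_i$ are clear. The $F_i$ act through $\Delta$, so they satisfy the Serre relations. The $E_i$ are their adjoints, so they satisfy them too. Thus $N$ is a $B_\theta(\g)$-module.

By the formula for $\Delta(f_i^{(r)})$, the form $N_\A$ is $U_\A^-$-stable. For homogeneous $x\in V(\mu)_\A$ and $m\in M_\A$, the vector $F_i^{(r)}(x\otimes m)$ equals $f_i^{(r)}x\otimes m$ plus terms of $N_\A$ whose first factor has smaller degree. Induction on that degree gives \eqref{gen}.

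Let $\Theta=1\otimes1+\sum_{\beta>0}\Theta_\beta$ be the quasi-$R$-matrix \cite[Theorem 4.1.2]{L}, transported to our conventions. It satisfies $\Theta_\beta\in U^+_\beta\otimes U^-_{-\beta}$ and
\[
(f_i\otimes1+t_i\otimes f_i)\Theta=\Theta(f_i\otimes1+t_i^{-1}\otimes f_i).
\]
So $\Psi(x\otimes m)=\Theta(\bar x\otimes\bar m)$ is a well-defined semilinear operator on $N$. It commutes with the $F_i$, and $\Psi(\eta_\mu\otimes m)=\eta_\mu\otimes\bar m$. By \eqref{gen}, it is an involution preserving $N_\A$. We take it as the bar involution.

The products of the global basis of $V(\mu)$ with $\B$ form an almost orthonormal $\A$-basis of $N_\A$. In each degree and weight, $\Psi$ is unitriangular in this basis with respect to the degree of the first factor. By \cite[Lemma 24.2.1]{L}, there is a $\Psi$-invariant basis of weight vectors, related to the product basis by a unitriangular matrix with off-diagonal entries in $v\Z[v]$. It satisfies (C1) and (C2).

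Finally, fix $i$. The module $V(\mu)$ splits into $i$-strings compatibly with its crystal basis, and so does $M$ by Corollary \ref{string}. Hence the stability of the lattice under $\tF_i$ and the rule \eqref{rule} are statements about the tensor product of a simple finite-dimensional $U_{v_i}(\mathfrak{sl}_2)$-module with $\K[f_i]$. This is the tensor product rule of \cite[Chapter 17]{L}. It is also the limit of \cite[Theorem 1]{K} as the highest weight of the second factor tends to infinity. So (C3) holds.
\end{proof}

\section{A Construction of Symmetric Crystals}

\subsection{Two vertices exchanged by $\theta$}

\begin{prop}\label{two}
Let $J=\{i,\theta(i)\}$. Every non-zero $V^J(\nu)$ has a connected canonical basis. For dominant weights $\mu_1,\dots,\mu_s$ of $\g_J$, the $B_\theta(\g_J)$-module
\begin{equation}\label{iter}
V(\mu_1)\otimes\bigl(V(\mu_2)\otimes\cdots\otimes(V(\mu_s)\otimes V^J(\nu))\bigr)
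\end{equation}
has property $(W_J)$.
\end{prop}

\begin{proof}
Since $d_i=d_{\theta(i)}$, the Cartan matrix of $J$ is symmetric. So Theorem \ref{eno}, with $v_i$ in place of $v$, gives a canonical basis of $V^J(0)$.

Define $\mu$ by $\pa{i}{\mu}=\pa{i}{\nu}$ and $\pa{\theta(i)}{\mu}=0$. By Proposition \ref{tensor}, $V(\mu)\otimes V^J(0)$ has a canonical basis. Its element of degree $0$ has weight $\mu+\theta(\mu)=\nu|_J$. The first assertion now follows from Proposition \ref{filt}(iii).

By repeated use of Proposition \ref{tensor}, the module \eqref{iter} has a canonical basis. Proposition \ref{filt}(ii) gives the second assertion.
\end{proof}

\subsection{The key property of the integral form}

\begin{prop}\label{key}
For $J=\{i,\theta(i)\}$, the module $M=V_\theta(\lambda)$ has property $(W_J)$.
\end{prop}

\begin{proof}
Call a linear map $\pi\colon N\to M$ \emph{admissible} if $N$ is a module of the form \eqref{iter} and $\pi$ has the following properties: it commutes with $F_j$ and $T_j$ for $j\in J$, it raises degrees by a constant, and $\pi(N_\A)\subset M_\A$. We first show that $M_\A$ is the sum of the $\pi(N_\A)$ over all admissible $\pi$.

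The map $V^J(\lambda)\to M$, $u\phi\mapsto u\phi_\lambda$, is well defined. Indeed, suppose that $u\phi=0$. Then $u\phi_\lambda$ is orthogonal to $U_J^-\phi_\lambda$ by \eqref{factor}. It is also orthogonal to every monomial containing some $F_k$ with $k\notin J$. This is because $U_J^-\phi_\lambda$ is stable under the $E_j$ with $j\in J$ and is killed by $E_k$. So $u\phi_\lambda=0$. This map is admissible.

Next let $\pi'\colon N'\to M$ be admissible, and let $k\notin J$ and $r\ge1$. The adjoint action of $U_J^-$ on $U^-$ is given by
\[
\ad(f_j)y=f_jy-t_jyt_j^{-1}f_j.
\]
The Serre relation says that $\ad(f_j)^{1-\pa{j}{\alpha_k}}f_k=0$. Let $\mu$ be the dominant weight of $\g_J$ with $\pa{j}{\mu}=-r\pa{j}{\alpha_k}$ for $j\in J$. As $\ad(f_j)$ is a twisted derivation, we get $\ad(f_j)^{\pa{j}{\mu}+1}f_k^{(r)}=0$. So there is a well-defined map
\[
\iota\colon V(\mu)\to U^-,\qquad u\eta_\mu\mapsto\ad(u)f_k^{(r)}\quad(u\in U_J^-).
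\]
It satisfies $\iota(t_jx)=t_j\iota(x)t_j^{-1}$ and $f_j\iota(x)=\iota(f_jx)+\iota(t_jx)f_j$. Hence
\[
\pi\colon N=V(\mu)\otimes N'\to M,\qquad x\otimes y\mapsto\iota(x)\pi'(y)
\]
commutes with $F_j$ and $T_j$ for $j\in J$. By \eqref{gen},
\[
\pi(N_\A)=U^-_{J,\A}F_k^{(r)}\pi'(N'_\A).
\]
Thus $\pi$ is admissible. By induction, every vector
\[
u_1F_{k_1}^{(r_1)}u_2\cdots u_sF_{k_s}^{(r_s)}u_{s+1}\phi_\lambda\qquad(u_a\in U^-_{J,\A},\ k_a\notin J)
\]
lies in some $\pi(N_\A)$. These vectors span $M_\A$.

Now let $x\in M_{\A,n}$ have weight $\nu$. Taking homogeneous components, we can write $x$ as a sum of vectors $\pi(x')$. Here $\pi\colon N\to M$ is admissible of some degree $d$, and $x'\in N_{\A,n-d}$ has weight $\nu|_J$. By Proposition \ref{two},
\[
\mathcal I_\nu\,\pi(x')=\pi(\mathcal I_\nu x')\subset\pi(N_\A^{<n-d})\subset M_\A^{<n}.\qedhere
\]
\end{proof}

\subsection{Main Theorem}

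\begin{thm}\label{main}
Let $\g$ be symmetrizable, let $\theta$ have no fixed vertex, and let $\lambda\in P_+$ be $\theta$-invariant.
\begin{enumerate}[\rm(i)]
\item $V_\theta(\lambda)$ has a connected canonical basis $\B$ containing $\phi_\lambda$.
\item Conjecture \ref{conj} holds, and $\B$ is the lower global basis. In particular, the lower global basis is an almost orthonormal $\A$-basis of $V_\theta(\lambda)_\A$, and each $F_i^rV_\theta(\lambda)$ is spanned by a subset of it.
\end{enumerate}
\end{thm}

\begin{proof}
(i) Put $M=V_\theta(\lambda)$ and $\B_0=\{\phi_\lambda\}$. Suppose that a canonical basis has been constructed up to degree $l-1$. By Propositions \ref{two} and \ref{key}, Proposition \ref{step} applies to every $J$ with one or two elements.

We claim that $\B_l^{\{i\}}\subset\B_l^J$ whenever $i\in J$. We have $\B_l^{\{i\}}\subset S_l^J$, so $\B_l^{\{i\}}\subset\Az\B_l^J$ by Lemma \ref{ao}(i). Therefore each $g\in\B_l^{\{i\}}$ is congruent modulo $v\Az\B_l^J$ to some $\tF_ib$, and hence to some $g'\in\B_l^J$. The difference $g-g'$ is bar-invariant and lies in $S_l^J=\A\B_l^J$. So $g=g'$ by Lemma \ref{ao}(iii), which proves the claim.

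Define
\[
\B_l=\bigcup_{i\in I}\B_l^{\{i\}}.
\]
By the claim, any two elements of $\B_l$ lie in a common $\B_l^J$. Hence $\B_l$ is almost orthonormal, and in particular linearly independent. It spans $\sum_iS_l^{\{i\}}=M_{\A,l}$ over $\A$. This gives (C1) and (C2) in degree $l$. Condition (C3) and connectedness follow from the last assertion of Proposition \ref{step} for $J=\{i\}$.

(ii) Put $L=\Az\B$. By Corollary \ref{string} and connectedness, the vectors $\tF_{i_1}\cdots\tF_{i_n}\phi_\lambda$ lie in $L$, and their classes in $L/vL$ are exactly those of $\B$. Nakayama's lemma gives $L_\theta(\lambda)=L$. Assertions (1)--(3) of the conjecture now follow from Corollary \ref{string}. Since $\B$ is a bar-invariant basis of both $L$ and $M_\A$, we have $L\cap\overline L\cap\Q M_\A=\Q\B$. This is (4). The statement about $F_i^rV_\theta(\lambda)$ follows from \eqref{tri}.
\end{proof}

\begin{cor}\label{tensorrule}
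For $\mu\in P_+$ there is an isomorphism of $B_\theta(\g)$-modules
\[
V(\mu)\otimes V_\theta(\lambda)\cong\bigoplus_bV_\theta(\mu+\theta(\mu)+\wt b).
\]
The sum is over the $b\in B_\theta(\lambda)$ with $\varepsilon_i(b)\le\pa{i}{\mu}$ for all $i$. The crystal $B_\theta(\lambda+\mu+\theta(\mu))$ is the connected component of $\eta_\mu\otimes\phi_\lambda$ in $B(\mu)\otimes B_\theta(\lambda)$.
\end{cor}

\begin{proof}
By \eqref{rule}, the elements of $B(\mu)\otimes B_\theta(\lambda)$ killed by all $\tE_i$ are the $\eta_\mu\otimes b$ with $b$ as stated. Apply Theorem \ref{main} and Propositions \ref{tensor} and \ref{filt}.
\end{proof}

\begin{rem}
Let $J$ have two elements. By Step 4 in the proof of Proposition \ref{step}, the components of $B_\theta(\lambda)$ under the $\tF_j$, $j\in J$, are the crystals of the modules $V^J(\nu)$. The degree $l$ part of $B_\theta(\lambda)$ is the quotient of $I\times\B_{l-1}$ by the relations $\tF_ib=\tF_jb'$, and each of these involves only two vertices. So the crystals for two vertices determine $B_\theta(\lambda)$ recursively.
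\end{rem}

\begin{rem}\label{alg}
Geometry enters only through Theorem \ref{eno} for $J=\{i,\theta(i)\}$. If $\pa{i}{\alpha_{\theta(i)}}=0$, then $V^J(0)$ has the evident canonical basis $F_i^{(n)}\phi=F_{\theta(i)}^{(n)}\phi$. If $\pa{i}{\alpha_{\theta(i)}}=-1$, then $V^J(0)$ is the part supported on $\{\pm1\}$ of the module $V_\theta(0)$ for $\mathfrak{gl}_\infty$. Its global basis over $\Q[v,v^{-1}]$ is constructed algebraically in \cite{EK2}. Our arguments work verbatim with $\Q$ in place of $\Z$. So the proof of Conjecture \ref{conj} is purely algebraic whenever $\pa{i}{\alpha_{\theta(i)}}\ge-1$ for all $i$.
\end{rem}

\section{Involutions with Fixed Vertices}

We now allow $\theta$ to fix vertices. The algebra $B_\theta(\g)$ and the modules $V_\theta(\lambda)$ are defined in this generality in \cite{EK2}, although the conjecture is not made there.

Let $\theta(i)=i$, and suppose that $E_ix=0$ and $T_ix=\tau x$ with $\tau\in v^\Z$. Then \eqref{EF} gives
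\begin{equation}\label{fixstring}
E_iF_i^{(r)}x=v_i^{1-r}(1+v_i^{2-2r}\tau)F_i^{(r-1)}x.
\end{equation}
The coefficient never vanishes. So every vector of $V_\theta(\lambda)$ still has a unique expression $\sum_rF_i^{(r)}x_r$ with $E_ix_r=0$. Thus \eqref{kop} and the assertions of Conjecture \ref{conj} keep their meaning.

\begin{thm}\label{fixed}
Suppose that $\theta(i)=i$ and that $(\alpha_i,\alpha_j)\ne0$ for some $j\ne i$. Then, for every $\theta$-invariant $\lambda\in P_+$, the lattice $L_\theta(\lambda)$ is not stable under $\tE_i$.
\end{thm}

\begin{proof}
Put $c=-\pa{i}{\alpha_j}>0$, $\tau=v^{(\alpha_i,\lambda)}$ and $\phi=\phi_\lambda$. The vector $F_j\phi$ is non-zero, because $E_jF_j\phi\ne0$. It is killed by $E_i$, and $T_i$ acts on it by $v_i^{2c}\tau$.

Since $E_jF_i^{(n)}\phi=0$, we have
\[
y:=F_jF_i^{(n)}\phi=\tF_j\tF_i^n\phi\in L_\theta(\lambda).
\]
Write $y=\sum_rF_i^{(r)}y_r$ with $E_iy_r=0$. From $E_iF_j=v_i^cF_jE_i$ we get $E_i^{n+1}y=0$. So $y_r=0$ for $r>n$, and $\tE_i^ny=y_n$. Computing $E_i^ny$ in two ways by \eqref{fixstring}, we find
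\[
y_n=c_nF_j\phi,\qquad c_n=\prod_{k=0}^{n-1}v_i^c\,\frac{1+v_i^{-2k}\tau}{1+v_i^{2c-2k}\tau}.
\]
For large $k$, the $k$-th factor has order $-cd_i$. Hence $\ord c_n\to-\infty$. The degree one part of $L_\theta(\lambda)$ is finitely generated over $\Az$, so it does not contain $y_n$ for large $n$.
\end{proof}

Theorems \ref{main} and \ref{fixed} together prove Theorem \ref{intro2}. One might hope to repair the statement by rescaling the operators \eqref{kop} along each string. The following example shows that this is impossible in general.

\begin{exa}
Let $\g=\mathfrak{sl}_4$ and $\lambda=0$, and let $\theta$ exchange $1$ and $3$ and fix $2$. Let $\Pi_k$ be the projection of $V_\theta(0)$ onto $F_kV_\theta(0)$ along $\Ker E_k$. For any rescaling under which $\tE_k$ and $\tF_k$ remain mutually inverse along strings, we have $\Pi_k=\tF_k\tE_k$. A crystal basis would therefore give a lattice stable under $\Pi_1$ and $\Pi_2$, on whose reduction both act diagonally. Every eigenvalue of $\Pi_2\Pi_1$ in $\K$ would then be congruent to $0$ or $1$ modulo $v$.

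In $V_\theta(0)$ we have $F_1\phi=F_3\phi$. Put
\[
h=F_3F_2\phi-2vF_2F_1\phi+v^2F_1F_2\phi.
\]
From \eqref{EF} we obtain
\[
E_1h=E_2h=0,\qquad E_3h=(1-v^2)^2F_2\phi\ne0,\qquad T_2h=v^{-2}h.
\]
For $p=F_2F_1h$ and $q=F_1F_2h$ it follows that
\[
E_1p=vF_2h,\quad E_1q=F_2h,\quad E_2p=2F_1h,\quad E_2q=(v+v^{-1})F_1h.
\]
Hence $p\ne0$, $\Pi_1p=vq$ and $\Pi_2q=\frac12(v+v^{-1})p$. So $\Pi_2\Pi_1$ has the eigenvalue $(1+v^2)/2$, and no rescaling admits a crystal basis.
\end{exa}

\end{document}
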